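# Which depth makes the functional boxplot consistent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The box of a functional boxplot ought to estimate a bounded band of probability one half. Integrated depths do not deliver this. Infimal depths, the recommended alternative, vanish almost surely for Brownian motion. We introduce a depth that peels curves off the envelope of the sample. For a class of laws containing all continuous Gaussian processes with almost everywhere positive variance, it has a unique population version whose central regions are bands of exactly prescribed probability. With a discrete weight on the domain, it is consistent for every distribution on $C[0,1]$, at a distribution-free rate. If the $\beta$-Hölder seminorm has a finite $p$-th moment and $\beta p>1$, the box stays bounded. In both settings it then converges uniformly at almost every level, and in the Gaussian case at every level. The threshold is optimal: for $\beta p<1$ there is one distribution for which the boxes of all function-affine invariant depths diverge. We also show that invariance, vanishing at infinity and non-degeneracy are incompatible on the class of all Gaussian processes.

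## 1. Introduction: The box of a functional boxplot

The functional boxplot of Sun and Genton (2011) orders a sample of curves by a functional depth. It draws the band spanned by the deepest half as the *box*, and inflates the box to obtain whiskers. On the real line, the box estimates the interquartile interval. For curves one would likewise want the box to converge to a bounded band of probability $1/2$.

Nagy, Mrkvička and Elías (2024), henceforth NME, showed that integrated depths, including the modified band depth of López-Pintado and Romo (2009), fail in this respect: their population central regions span the whole function space. NME require central regions to be bands and recommend the infimal depths
$$D(x;P)=\inf_t D_1(x(t);P_t),\tag{1}$$
where $D_1$ is a univariate depth and $P_t$ is the marginal law at $t$. These depths and their tie-breaking refinements (Mosler and Polyakova, 2012; Narisetty and Nair, 2016; Myllymäki et al., 2017) also underlie recent work on the whiskers (Lin, Dai and Yu, 2026).

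One example shows that this does not settle the matter. Let $W$ be Brownian motion with law $P$, and let $D_1$ be affine invariant and vanish at infinity. The law of the iterated logarithm gives
$$D(W;P)\le\inf_{t>0}D_1\big(W(t)/\sqrt t;N(0,1)\big)=0\quad\text{almost surely}.$$
The population box is again the whole space. Degeneracy and inconsistency of this kind are well documented (Kuelbs and Zinn, 2013; Chakraborty and Chaudhuri, 2014; Gijbels and Nagy, 2015). Two problems remain.

**Problem 1: Existence.** Is there an invariant depth, with bands as central regions, that never degenerates and has a convergent box?

**Problem 2: Limits.** For which distributions can any invariant depth give a bounded box?

Our answer starts from a simple rule. *Give every curve the same mass, and remove it at a rate proportional to the time the curve spends on the envelope of the curves that remain. Its depth is the moment at which its mass runs out.* We prove four results.

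- The rule has a population version for every $P$, and it never degenerates. Under a mild continuity condition it is unique and $D(X;P)$ is exactly uniform (Theorem 1).
- The sample depths are strongly consistent. With a discrete weight on the domain, this needs no assumption on $P$ (Theorem 2).
- The box is bounded under a Hölder moment condition with $\beta p>1$. It converges uniformly for Brownian motion, the Brownian bridge and every other Hölder Gaussian process with almost everywhere positive variance (Theorem 3).
- No invariant depth works for $\beta p<1$. Moreover, no measurable depth is invariant, vanishing at infinity and non-degenerate for all Gaussian processes (Theorem 4). This limits the axiomatic programme of Nieto-Reyes and Battey (2016) and Gijbels and Nagy (2017).

There is no conflict with Theorem 2 of NME, which writes every band convex depth as $\inf_t g_t(x(t))$. The functions $g_t$ may depend on the joint law, and ours do.

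The rule itself is the simultaneous eating algorithm of Bogomolnaia and Moulin (2001), with time points as agents and curves as goods. Our population version is a stable matching in the sense of Greinecker and Kah (2021); see also Azevedo and Leshno (2016). The uniqueness proof adapts the decomposition lemma of matching theory (Roth and Sotomayor, 1990). The closest geometric result is by Bogachev and Kolesnikov (2009). For densities on convex bodies in $\mathbb R^d$, they construct a unique transport with convex level sets, a finite-dimensional analogue of the object in Theorem 1.

Successive cutting goes back to Wald (1943) and Tukey (1947). Staszewska (2007) and Korpela et al. (2014) remove envelope curves greedily, and Calder and Smart (2020) find the limit of convex hull peeling. Liebl and Reimherr (2023) spread the error of a band evenly over its domain. Optimal transport also yields regions of prescribed probability (Chernozhukov et al., 2017; González-Sanz et al., 2023), but not function-affine equivariant bands.

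Sections 2.1 and 2.2 give the definitions, Sections 2.3–2.6 prove the four theorems, and Section 3 discusses their scope.

## 2. Functional boxplots and peeling depth

Let $\mathcal F=C[0,1]$ with the supremum norm. Write $[x]_\beta=\sup_{t\ne t'}|x(t)-x(t')|/|t-t'|^\beta$, and let $\lambda$ be Lebesgue measure. The curves $X,X_1,X_2,\dots$ are i.i.d. with law $P$, and $P_n$ is the empirical measure.

### 2.1. Bands and functional depths

The *band* of a set of curves consists of all $x\in\mathcal F$ lying pointwise between its infimum and supremum. We keep NME's labels for three properties of a depth $D(x;P)\in[0,1]$.

- **(FD1)** $D(gx+h;P_{gX+h})=D(x;P_X)$ for all $g,h\in\mathcal F$ with $g$ nowhere zero.
- **(FD4)** $D(x;P)\to0$ as $\|x\|\to\infty$.
- **(BC)** Every central region $\{x:D(x;P)\ge\alpha\}$ equals its own band.

A *probe* is a point $a=(t,\varepsilon)$ of $\mathbb A=[0,1]\times\{-1,1\}$. It gives the curve $x$ the *score* $f(a,x)=\varepsilon x(t)$. We call $\varepsilon$ the *side* of the probe. Every set of the form $\{x:f(a,x)\le v(a)\text{ for all }a\}$ equals its own band.

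A *weight* is a measure $\mu=\mu_0\otimes\frac12(\delta_{-1}+\delta_1)$, where $\mu_0$ is a probability measure on $[0,1]$. The default is the *uniform weight* $\mu_0=\lambda$. The *dyadic weight* spreads a mass proportional to $k^{-2}$ evenly over $\{j2^{-k}:0<j<2^k\}$, for each $k\ge1$. Put $\nu=\mu\otimes\lambda$ on $\mathbb A\times(0,1)$.

### 2.2. Peeling

Give each of $X_1,\dots,X_n$ mass $1/n$. As $s$ runs from $0$ to $1$, each probe $a$ consumes, at rate $\mu(da)$, the curve of largest score among those that still have mass. Equal scores are resolved in favour of the larger label, where the labels $V_i$ are i.i.d. uniform and independent of the data. The rates change only when a curve is exhausted, so there are at most $n$ rounds.

Let $T_i\in(0,1]$ be the time at which $X_i$ is exhausted. For $\tau\in(0,1)$, the *$\tau$-box* is the band of the $\lceil\tau n\rceil$ curves with the largest $T_i$.

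The population version keeps one feature of this process: no probe passes over a curve of higher score that is still available.

**Definition.** A *peeling* of $P$ is the law $\pi$ of a triple $(X,A,S)$ with $X\sim P$ and $(A,S)\sim\nu$ such that, for an independent copy $(X',A',S')$,
$$\mathsf P\big(S<S',\ f(A,X)<f(A,X')\big)=0.\tag{2}$$
Its *envelope*, *bands* and *depth* are, for $0<s<1$,
$$u(a,s)=\sup\{f(a,x):(x,a',s')\in\operatorname{supp}\pi,\ s'>s\},$$
$$B_s=\{x:f(a,x)\le u(a,s)\text{ for all }a\},\qquad D(x)=\sup\{s:x\in B_s\},$$
with $\sup\emptyset=0$.

The function $u$ takes values in $(-\infty,\infty]$ and is lower semicontinuous. It is non-increasing and right-continuous in $s$. Also, $u(a,s)$ is the essential supremum of $f(a,X)$ on $\{S>s\}$, so $u$ depends only on the law of $(X,S)$.

In the sample, let $\iota$ be the index of the curve that $A$ consumes at time $S$, where $(A,S)\sim\nu$. Then $\iota$ is uniform on $\{1,\dots,n\}$, and the law $\pi_n$ of $(X_\iota,A,S)$ is a peeling of $P_n$. Its envelope is
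$$u_n(a,s)=\max\{f(a,X_i):T_i>s\},$$
and we denote its depth by $D(\cdot;P_n)$. If the scores are distinct for $\mu$-almost every probe, then $D(X_i;P_n)=T_i$. Indeed, some probe that consumes $X_i$ scores it strictly above all curves exhausted later.

**Lemma 1.** *For any peeling, almost surely $X\in B_q$ for all $q<S$, and*
$$f(A,X)=u(A,S)=u(A,S-).\tag{3}$$
*If $Q_n\to P$ weakly, then any sequence of peelings of $Q_n$ is tight, and its limit points are peelings of $P$.*

*Proof.* Almost surely $(X,A,S)\in\operatorname{supp}\pi$, which gives the first claim and $f(A,X)\le u(A,S-)$. The event in (2) is an open set, so it misses $\operatorname{supp}\pi\times\operatorname{supp}\pi$. Hence $u(A,S)\le f(A,X)$. Each $u(a,\cdot)$ has countably many jumps, and $S$ is uniform and independent of $A$, so (3) follows.

The sequence is tight because its marginals are. By the portmanteau theorem, the open set in (2) stays null in the limit. ∎

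### 2.3. The population depth

Uniqueness requires that a random curve does not merely touch a fixed boundary.

**(N)** There are countably many Borel sets $E\subset\mathbb A$, with union of full $\mu$-measure, such that for each of them and each lower semicontinuous $v:\mathbb A\to(-\infty,\infty]$,
$$P\{x:\ f(\cdot,x)\le v\text{ on }E,\text{ with equality at some point of }E\}=0.$$

The set in braces is analytic, hence universally measurable. Taking $v$ finite at a single probe shows that (N) forces continuous marginals $\mu_0$-almost everywhere. For a purely atomic weight the converse holds as well, with singletons as the sets $E$.

**Example.** *Every Gaussian $P$ whose variance is positive $\mu_0$-almost everywhere satisfies (N).* If $\operatorname{Var}X(t_0)>0$, write $X=Y+X(t_0)h$ with $h\in\mathcal F$, $h(t_0)=1$ and $Y$ independent of $X(t_0)$. Let $I$ be a relatively open interval around $t_0$ on which $h>0$, and take $E=I\times\{\varepsilon\}$. Every line $y+\mathbb Rh$ meets the set in (N) at most once, so that set is null by Fubini's theorem. Countably many such intervals cover all points of positive variance.

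Condition (N) also survives an absolutely continuous change of measure and the addition of an independent process.

**Theorem 1.** *Let $\mu$ be any weight and $P$ any distribution on $\mathcal F$.*

*(i) $P$ has a peeling. For any peeling, $D$ is upper semicontinuous and satisfies (BC), $P(B_s)\ge1-s$, and $u(\cdot,s)$ is finite $\mu$-almost everywhere.*

*(ii) Under (N), all peelings of $P$ have the same envelope, hence the same depth $D(\cdot;P)$. Moreover $S=D(X;P)$ almost surely. Thus $D(X;P)$ is uniform and*
$$P(B_s)=1-s\quad\text{for every }s\in(0,1).$$
*For $\mu$-almost every $a$, the function $u(a,\cdot)$ is strictly decreasing.*

*(iii) Under (N), the depth is invariant under $x\mapsto\varphi(\cdot,x(\cdot))$ whenever $\varphi$ is continuous and the maps $\varphi(t,\cdot)$ are bijections of $\mathbb R$, all increasing or all decreasing. In particular (FD1) holds. If $P$ is symmetric about $m$, then $D(m;P)=1$.*

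*Proof.* **Part (i).** Apply Lemma 1 to the sample peelings along a realization with $P_n\to P$. For $\alpha>0$ we have $\{D\ge\alpha\}=\{x:f(\cdot,x)\le u(\cdot,\alpha-)\}$, which is closed and equals its own band. Lemma 1 gives $P(B_s)\ge\mathsf P(S>s)=1-s$. Finally, (3) and monotonicity give
$$s\,\mu\{a:u(a,s)>L\}\le\mathsf P(f(A,X)>L)\le\mathsf P(\|X\|>L).\tag{4}$$

**Part (ii).** Let $u'$ and $D'$ belong to any peeling $\pi'$ of $P$. Let $X\sim P$ and $A\sim\mu$ be arbitrarily dependent. Apply (N) to $v=u'(\cdot,q)$ for all rational $q$. For $s<D'(X)$, choose such a $q$ between $s$ and $D'(X)$. This shows that, almost surely,
$$f(A,X)<u'(A,s)\quad\text{for every }s<D'(X).\tag{5}$$

First take $\pi'=\pi$. Lemma 1 gives $D(X)\ge S$, and strict inequality would contradict (3) and (5). So $D(X)=S$. Since $\{D>s\}\subset B_s\subset\{D\ge s\}$, we get $P(B_s)=1-s$. By (3) and (5), almost surely $u(A,S)<u(A,s)$ for all $s<S$. This rules out an interval of constancy of $u(a,\cdot)$ for almost every $a$.

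Now take any two peelings $\pi,\pi'$, and put
$$G=\{x:D(x)<D'(x)\},\qquad H=\{(a,s):u(a,s)<u'(a,s)\}.$$
Under $\pi$, if $X\in G$ then $S<D'(X)$. By (3) and (5), $u(A,S)=f(A,X)<u'(A,S)$, so $(A,S)\in H$.

Under $\pi'$, if $(A,S)\in H$ then almost surely
$$f(A,X)=u'(A,S)>u(A,S)=u(A,S-).$$
Hence $X\notin B_q$ for some $q<S$. So $D(X)<S=D'(X)$, that is, $X\in G$.

Both peelings give $(A,S)$ the law $\nu$. Therefore, for every $s$,
$$P(G\cap\{D\le s\})\le\nu\big(H\cap(\mathbb A\times(0,s])\big)\le P(G\cap\{D'\le s\}).$$
The last event is contained in the first, and their difference is $\{D\le s<D'\}$. This set is therefore null for every $s$, so $D'\le D$ almost surely. By symmetry $D=D'$ almost surely. Thus $(X,S)$ has the same law under both peelings, and $u=u'$.

**Part (iii).** The transformation is a homeomorphism of $\mathcal F$. It preserves the order of scores, after an exchange of sides in the decreasing case. It therefore maps peelings bijectively to peelings, and their bands to the corresponding bands. Uniqueness gives invariance. If $P$ is symmetric about $m$, each $B_s$ is non-empty, convex and symmetric about $m$, so it contains $m$. ∎

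### 2.4. Consistency of the sample depth

We consider two settings.

- **(I)** The weight is arbitrary and $P$ satisfies (N).
- **(II)** The weight is purely atomic, with masses $\mu_a$, and $P$ is arbitrary.

**Theorem 2.** *In either setting there are a peeling of $P$, with envelope $u$, and a measurable function $R$ such that $(X_i,R_i)$, with $R_i=R(X_i,V_i)$, has the law of $(X,S)$, and the following hold.*

*(i) $n^{-1}\sum_{i\le n}|T_i-R_i|\to0$ almost surely.*

*(ii) Almost surely, $u_n\to u$ in $\nu$-measure.*

*(iii) In setting (II), for every $P$, every $n$ and every $\eta\in(0,1]$,*
$$\mathsf E|T_1-R_1|\le\eta+4\sum_a\min\Big\{\mu_a,\frac1{n\eta}\Big\}.$$

*In setting (I), $R_i=D(X_i;P)$ and $T_i=D(X_i;P_n)$ almost surely.*

By dominated convergence, (iii) gives consistency uniformly over all distributions on $\mathcal F$. If $\mu_0$ is supported on $K$ grid points, the bound is at most $6\sqrt{K/n}$ after optimizing $\eta$.

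In setting (II) we define $D(\cdot;P)$ by the peeling of Theorem 2. The sample algorithm is invariant, and by (i) the law of $(X,S)$ is the limit of the empirical laws of $(X_i,T_i)$. So this depth satisfies (FD1) and (BC), and is almost surely positive, for every $P$.

*Proof.* **Parts (i) and (ii) in setting (I).** The marginals are continuous almost everywhere, so $T_i=D(X_i;P_n)$ almost surely. Put $R_i=D(X_i;P)$.

Choose bounded continuous $\phi_j$ with $\int|D-\phi_j|\,dP\to0$. Fix a realization for which $P_n\to P$ and $\int|D-\phi_j|\,dP_n\to\int|D-\phi_j|\,dP$ for each $j$. By Lemma 1 and Theorem 1, it suffices to argue along subsequences on which $\pi_n$ converges to a peeling $\pi$, necessarily with envelope $u$.

For bounded continuous $\psi$ on $\mathbb A\times(0,1)$, equation (3) gives
$$\int|\arctan u_n-\psi|\,d\nu=\int|\arctan f(a,x)-\psi(a,s)|\,d\pi_n\longrightarrow\int|\arctan u-\psi|\,d\nu.$$
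Approximating $\arctan u$ by $\psi$ in $L^1(\nu)$ proves (ii). Similarly, since $S=D(X)$ under $\pi$,
$$\limsup_n\int|s-D(x)|\,d\pi_n\le2\int|D-\phi_j|\,dP$$
for every $j$. Hence $S-R_\iota\to0$ in $L^1(\nu)$.

It remains to compare $S$ with $T_\iota\ge S$. If $T_\iota>S+\delta$, then $u_n(A,S+\delta)=u_n(A,S)$. The $\nu$-measure of this event tends to zero, by (ii) and the strict monotonicity of $u(a,\cdot)$. Since $\iota$ is uniform, (i) follows.

**Parts (i) and (ii) in setting (II).** Lemma 1, Theorem 1(ii) and the argument above use only that curves and probes form Polish spaces and that $f$ is continuous. We apply them to a lifted problem.

Let $\mathbb A_0$ be the set of atoms of $\mu$, with the discrete topology. For $a\in\mathbb A_0$ let $F_a$ be the distribution function of $f(a,X)$, and put
$$Z_{ia}=(1-V_i)F_a(f(a,X_i)-)+V_iF_a(f(a,X_i)).$$
Each $Z_{ia}$ is uniform. Regard $(X_i,(Z_{ia})_a)$ as a point of $\mathcal F\times[0,1]^{\mathbb A_0}$, with scores $Z_{ia}$. This problem satisfies (N), with singletons as the sets $E$.

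Almost surely, the $Z_{ia}$, $i\le n$, are distinct and are ordered as the pairs $(f(a,X_i),V_i)$ are ordered lexicographically. The lifted and original algorithms therefore coincide. So (i) holds with $R_i$ the population depth in the lifted problem.

Along any subsequence on which the lifted sample peelings converge, their projections $\pi_n$ converge to a peeling of $P$. Under it, $(X,S)$ has the law of $(X_1,R_1)$, so its envelope $u$ does not depend on the subsequence. The arctangent argument now gives (ii).

**Part (iii).** Here $f$, $u$ and $u_n$ refer to the lifted problem, and $u_n(a,r)=-\infty$ for $r\ge1$. Write $\Sigma$ for the sum in (iii).

We first bound the effect of replacing one curve. Mark the run on the modified sample by a prime. Let $\rho_j(r)$ and $\rho'_j(r)$ be the remaining masses of the $n+1$ curves involved; they are piecewise linear in $r$. Put $\Gamma=\{j:\rho_j(r)>\rho_j'(r)\}$.

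Suppose a probe consumes $j\in\Gamma$ in the primed run. In the unprimed run it consumes either $j$, or a curve of higher score that is absent from the primed run. Either curve belongs to $\Gamma$. Hence $\sum_j(\rho_j-\rho_j')_+$ is non-increasing, and so at most $1/n$.

In particular, the curves with score above $u_n'(a,r)$ have total unprimed mass at most $1/n$ at time $r$. Probe $a$ removes this mass at rate $\mu_a$, so
$$u_n\Big(a,r+\frac1{n\mu_a}\Big)\le u_n'(a,r).\tag{6}$$

Next, adjoin variables $A_i$ so that the triples $(X_i,A_i,R_i)$ are i.i.d. from a peeling of the lifted law. For $\theta>0$ put
$$H_\theta=\{(a,s):u_n(a,s+\theta)\ge u(a,s)\}.$$
We need two implications.

- If $T_i>R_i+\theta$, then $(A_i,R_i)\in H_\theta$, because $f(A_i,X_i)=u(A_i,R_i)$.
- If $(A,S-\theta)\in H_\theta$, then $f(A,X_\iota)\ge u(A,S-\theta)$. Since $u(A,\cdot)$ is strictly decreasing, Lemma 1 forces $R_\iota\le S-\theta$. In particular $T_\iota>R_\iota+\theta$.

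Using the second implication and $S<T_\iota$, one checks case by case that
$$(S-\theta-R_\iota)_+\le(1-R_\iota)\mathbf 1\{T_\iota>R_\iota+\theta\}-(1-S+\theta)\mathbf 1\{(A,S-\theta)\in H_\theta\}.$$
Integrate over $(A,S)\sim\nu$, use the first implication, and average over $\theta\in(0,\eta)$. With $g=\eta^{-1}\int_0^\eta\mathbf 1_{H_\theta}\,d\theta$, we obtain
$$\int(S-R_\iota)_+\,d\nu\le\frac\eta2+\frac1n\sum_i(1-R_i)\,g(A_i,R_i)-\int(1-s)\,g\,d\nu.\tag{7}$$

Let $g'$ be computed after replacing the $i$-th observation by an independent copy. By (6), $g(a,s)\le g'(a,s)+\min\{1,(n\mu_a\eta)^{-1}\}$. Moreover, $g'$ has the law of $g$ and is independent of $(A_i,R_i)\sim\nu$. This is the replace-one argument of Bousquet and Elisseeff (2002). It bounds the expectation of (7) by $\eta/2+\Sigma$.

Probe $A$ keeps consuming $X_\iota$ until that curve is exhausted. So $T_\iota-S\le\min\{1,(n\mu_A)^{-1}\}$, whose mean is at most $\Sigma$. By exchangeability, $\mathsf E(T_1-R_1)_+\le\eta/2+2\Sigma$. Finally, $\mathsf ET_1\ge\mathsf ES=\mathsf ER_1$, so $\mathsf E|T_1-R_1|\le2\,\mathsf E(T_1-R_1)_+$. ∎

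### 2.5. Convergence of the central region

A single misranked curve can ruin a box, so consistency of the depths is not enough. We now assume that the weight sees all scales.

**(W)** For each $\kappa>0$ there is $c>0$ such that $\mu_0(I)\ge c|I|^{1+\kappa}$ for all closed dyadic intervals $I$.

The uniform and dyadic weights satisfy (W). For an interval $U=(s,s')$ with $0<s<s'<1$, define
$$u_U(a)=\frac1{|U|}\int_Uu(a,r)\,dr,\qquad M_U=\mathsf E\big([X]_\beta^p\mid S\in U\big).$$
The next lemma shows that peeling transfers regularity from the curves to these averaged envelopes.

**Lemma 2.** *Assume (W), $0<\beta\le1$ and $0<\gamma<\beta-1/p$. Consider any peeling of any law with $M_U<\infty$, and choose $L$ with $\mathsf P(\|X\|>L)<\min\{s/2,1-s'\}$. On each side,*
$$[u_U]_\gamma\le CM_U^{1/p},\qquad-L\le u_U\le L+CM_U^{1/p},$$
*where $C$ depends only on $\mu,\beta,p,\gamma$.*

*Proof.* The event $\{S>s',\|X\|\le L\}$ has positive probability, so $u\ge-L$ on $\mathbb A\times U$. By Fatou's lemma, $u_U$ is lower semicontinuous. By (4), each side contains a probe at which $u_U\le L$.

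Fix a side. Let $J\subset I$ be closed dyadic intervals of lengths $2^{-k-1}$ and $2^{-k}$, viewed as sets of probes on that side, and fix $a'\in I$. Almost surely $f(a',X)\le u(a',S-)=u(a',S)$. On the event $\{A\in J,S\in U\}$, equation (3) therefore gives
$$u(A,S)\le u(a',S)+2^{-k\beta}[X]_\beta.$$
Take conditional expectations given this event. Independence of $A$ and $S$ and Hölder's inequality yield
$$\inf_Ju_U\le u_U(a')+2^{-k\beta}\big(M_U/\mu(J)\big)^{1/p}.$$
Apply (W) with $\kappa$ chosen so that $\gamma=\beta-(1+\kappa)/p$. Then
$$\inf_Ju_U\le\inf_Iu_U+CM_U^{1/p}2^{-k\gamma}.$$
Sum this along dyadic intervals shrinking to a probe $a\in I$. Lower semicontinuity gives $u_U(a)\le\inf_Iu_U+C'M_U^{1/p}2^{-k\gamma}$. Taking $k=0$ proves the upper bound. The Hölder bound follows because two points at distance at most $2^{-k}$ lie in equal or adjacent intervals of that length. ∎

Let $b_n(a)$ be the largest score that probe $a$ gives to a curve in the $\tau$-box. Thus $b_n$ encodes both boundaries of the box.

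**Theorem 3.** *Assume (W), and let $\mathsf E[X]_\beta^p<\infty$ for some $\beta\in(0,1]$ and $p$ with $\beta p>1$.*

*(i) For any peeling of $P$, all bands $B_s$ are bounded, so (FD4) holds. For every $\tau$, almost surely $\sup_n\sup_a|b_n(a)|<\infty$.*

*(ii) In settings (I) and (II), for Lebesgue-almost every $\tau$, the function $u(\cdot,1-\tau)$ is continuous and*
$$\sup_a|b_n(a)-u(a,1-\tau)|\to0\quad\text{almost surely}.$$

*(iii) If $P$ is Gaussian with variance positive $\mu_0$-almost everywhere, then (ii) holds for every $\tau$. If the variance is positive everywhere, the $P$-probability of the $\tau$-box also tends to $\tau$ almost surely.*

The limit in (ii) is the band $B_{1-\tau}$. Its probability is at least $\tau$, and exactly $\tau$ in setting (I). For Gaussian $P$, the moment assumption just means that the paths are Hölder continuous of some fixed order. Indeed, a Gaussian seminorm that is almost surely finite has all moments (Fernique, 1970).

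*Proof.* Put $s=1-\tau$. Work on the almost sure event where $P_n\to P$, where $\int[x]_\beta^p\,dP_n$ converges, and where the conclusions of Theorem 2 hold if it applies. For fixed $U$, Lemma 2 shows that the functions $(u_n)_U$ are uniformly bounded and equicontinuous.

**Part (i).** We have $u(\cdot,s)\le u_{(s/2,s)}$, and the same holds for $u_n$. At most $sn$ curves are exhausted by time $s$, so $b_n\le u_n(\cdot,s)$. These upper bounds on both sides prove the claims.

**Part (ii).** On $\mathbb A\times U$ the functions $u_n$ are uniformly bounded: below as in Lemma 2, and above by their averages over an earlier interval. So Theorem 2(ii) gives $(u_n)_U\to u_U$ in $L^1(\mu)$. The convergence is uniform, by equicontinuity and because $\mu$ has full support.

Let $U_\delta^-=(s-2\delta,s-\delta)$ and $U_\delta^+=(s+\delta,s+2\delta)$. By Theorem 2(i), the $\lceil\tau n\rceil$-th largest $T_i$ tends to $s$. For small $\delta$ and large $n$, therefore,
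$$(u_n)_{U_\delta^+}\le b_n\le(u_n)_{U_\delta^-}.$$
As $\delta\downarrow0$, the continuous functions $u_{U_\delta^+}$ increase to $u(\cdot,s)$, and the $u_{U_\delta^-}$ decrease to $u(\cdot,s-)$. By Dini's theorem, applied to their difference, the conclusion of (ii) holds whenever
$$u(a,s-)=u(a,s)\quad\text{for every }a.\tag{8}$$

For almost every $s$, Lebesgue's differentiation theorem shows that $M_{U_\delta^\pm}$ stays bounded as $\delta\to0$. Both sides of (8) are then continuous in $a$, by Lemma 2. For almost every $s$ they also agree $\mu$-almost everywhere, by Fubini's theorem. This proves (8) for almost every $s$.

**Part (iii).** Condition (N) holds by the Example. Suppose $u(a,s)<y_1<y_2<u(a,s-)$ for some probe $a$. Let $L$ bound the norms in $B_s$, and fix $\theta\in(0,1)$ with $\theta y_2-(1-\theta)L>y_1$. Since $[X]_\beta$ has all moments, we may take $p>2/\beta$ so large that
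$$\theta\Big(1+\frac4{\beta p}\Big)<1.$$

Apply Lemma 2 with $\gamma=\beta/2$ to the intervals $(s-\delta,s)$ and $(s,s+\delta)$. The Hölder constants are $O(\delta^{-1/p})$. Hence, for small $\delta$, there is a closed interval $N$ of probes containing $a$, of length $c\,\delta^{2/(\beta p)}$, on which
$$u(\cdot,s-\delta)\ge y_2\quad\text{and}\quad u(\cdot,s+\delta)\le y_1.$$
Let $G=\{x\in B_{s-2\delta}:\max_Nf(\cdot,x)\ge y_2\}$. By Lemma 1 and (W) with $\kappa=1$,
$$P(G)\ge\mathsf P(A\in N,\ S\in U_\delta^-)=\delta\mu(N)\ge c'\delta^{1+4/(\beta p)}.$$

Convexity and the choice of $\theta$ give $\theta G+(1-\theta)B_s\subset B_{s-2\delta}\setminus B_{s+\delta}$. The last set has probability $3\delta$. Gaussian measures satisfy $P(\theta G+(1-\theta)B)\ge P(G)^\theta P(B)^{1-\theta}$ for Borel sets $G$ and $B$, with inner measure on the left (Borell, 1974). Thus
$$3\delta\ge c''\delta^{\theta(1+4/(\beta p))},$$
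which fails as $\delta\to0$. So (8) holds for every $s$.

If the variance is positive everywhere, the sets $E$ of the Example cover $\mathbb A$. Then $P$-almost every curve is either outside $B_s$ or strictly inside it at every probe. By compactness of $\mathbb A$ and uniform convergence, such a curve eventually belongs to the box exactly when it belongs to $B_s$. Dominated convergence finishes the proof. ∎

### 2.6. Necessary conditions for a bounded box

The peeling depth uses a weight on the domain, and its box requires a regularity condition. We now show that any invariant method faces both restrictions. Band convexity is not assumed.

An *invariant selection rule* chooses at least $\tau n$ of $n$ curves, measurably and possibly with independent randomization. Its choice must not change when all curves are multiplied by one positive continuous function. The deepest curves under any measurable depth with (FD1), with ties broken at random, form such a rule.

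**Theorem 4.**

*(i) Let $D$ satisfy (FD1) and be invariant under increasing homeomorphisms of $[0,1]$. Let $P$ be the law of the Brownian bridge, and suppose $D(\cdot;P)$ is Borel. Then $D(X;P)$ is almost surely constant.*

*(ii) Let $\beta\in(0,1]$ and $0<\beta p<1$. There is one distribution with $\mathsf E[X]_\beta^p<\infty$ such that, for every $\tau\in(0,1)$ and every sequence of invariant selection rules, the maximal width of the band of the selected curves tends to infinity in probability.*

*(iii) Let $D$ be jointly Borel in $(x,P)$, with the weak topology on laws. If $D$ satisfies (FD1) and (FD4) for all centred Gaussian laws, then $D(X;P)=0$ almost surely for some centred Gaussian $P$.*

Part (i) covers every measurable depth (1) with affine invariant $D_1$. It also shows that the rearrangement invariance considered by NME must be given up. Part (ii) shows that the exponent in Theorem 3 is optimal.

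*Proof.* **Part (i).** Write $X(t)=(1-t)W(t/(1-t))$, and define
$$\Phi x(t)=2^{-1/2}(1+t)\,x\big(2t/(1+t)\big).$$
Applying $\Phi$ to $X$ replaces $W$ by $2^{-1/2}W(2\,\cdot)$. This is a shift of the stationary Ornstein–Uhlenbeck process $e^{-r/2}W(e^r)$, so $\Phi$ preserves $P$ and is ergodic. The assumed invariances give $D(\Phi x;P)=D(x;P)$, and the claim follows.

**Part (ii).** For $m\ge1$, divide $J_m=[2^{-m},2^{1-m}]$ into $N_m=2^{(m+2)^2}$ equal cells. Let $e_{m,j}$ be the symmetric tent of height one supported on the middle half of cell $j$. Its slope is $\pm1/w_m$, where $w_m=2^{-m-2}/N_m$. Put
$$X=\sum_mH_m\,e_{m,K_m}.$$
All $H_m$ and $K_m$ are independent, and $K_m$ is uniform over the cells. The height $H_m$ equals $m$ with probability $\theta_m=2^{-(m-1)^2}$, and $w_m$ otherwise.

Almost surely $H_m\to0$, so $X$ is continuous. Since $X$ is the pointwise maximum of its tents, $[X]_\beta\le\sup_mH_mw_m^{-\beta}$. Hence, because $\beta p<1$,
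$$\mathsf E[X]_\beta^p\le1+\sum_m\theta_m\,m^pw_m^{-\beta p}<\infty.$$

Given $n$, choose $m$ with $2^{m^2}\le n<2^{(m+1)^2}$. Call a curve *isolated* if no other curve uses its cell in $J_m$. The expected fraction of curves that are not isolated is at most $n/N_m\to0$.

Condition on everything except the heights $H_m$ of the isolated curves. Any change in these heights is achieved by multiplying the whole sample by one positive continuous function. The selection is therefore determined by the conditioning.

With probability tending to one, at least $\tau n/2$ selected curves are isolated. The conditional probability that none of them has height $m$ is then at most $(1-\theta_m)^{\tau n/2}$. This tends to zero, since $n\theta_m\ge2^{2m-1}$. At the peak of such a tent all other curves vanish, so the band has width $m$ there.

**Part (iii).** For $k\ge3$, let $e_k$ be a tent of height one supported on the middle half of $J_k$. Let $Z_k$ be standard normal. Let $\sigma_k=1/\log\log k$ with probability $1/(k\log k)$, and $\sigma_k=1/k$ otherwise. All these variables are independent. For each $\epsilon>0$,
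$$\sum_k\mathsf P(\sigma_k|Z_k|>\epsilon)\le\sum_k\Big(\frac{e^{-\epsilon^2(\log\log k)^2/2}}{k\log k}+e^{-\epsilon^2k^2/2}\Big)<\infty.$$
So, for almost every $\sigma$, the process $X^\sigma=\sum_k\sigma_kZ_ke_k$ has a centred Gaussian law $P^\sigma$ on $\mathcal F$.

Consider $D(X^\sigma;P^\sigma)$, set to zero where it is undefined. By (FD1), it does not change when finitely many $\sigma_k$ are altered. Kolmogorov's zero–one law, applied for fixed $Z$, and Fubini's theorem show that it almost surely equals a measurable function $d(Z)$.

Suppose that $\mathsf P(d(Z)\ge\alpha)>0$ for some $\alpha>0$. Let $z_k\in[0,\infty]$ be the essential supremum of $|Z_k|$ on this event. Independence forces $\sum_k\mathsf P(|Z_k|>z_k)<\infty$. For large $k$ we have $\mathsf P(|Z_k|>\sqrt{\log k})\ge1/(k\log k)$. Hence the sum of $1/(k\log k)$ over $\{k:z_k\le\sqrt{\log k}\}$ converges, and the sum over the remaining $k$ diverges.

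By the Borel–Cantelli lemma, almost surely $\sigma_kz_k>\sqrt{\log k}/\log\log k$ for infinitely many $k$. The region $\{D(\cdot;P^\sigma)\ge\alpha\}$ is then unbounded, which contradicts (FD4). So $d(Z)=0$ almost surely, and almost every $P^\sigma$ has the stated property. ∎

## 3. Conclusions and discussion

Requiring central regions to be bands does not confine us to depths built from the marginals alone. Peeling gives invariant bands of prescribed probability, a consistent ranking, and a convergent box for processes on which integrated and infimal depths both fail. On the Hölder moment scale it gives a bounded box whenever any invariant depth does, apart from the boundary case $\beta p=1$, which we leave open.

The method has costs. The deepest curve is guaranteed to include the centre of a symmetric law, but we do not claim NME's property (FD2), that every deepest curve is a coordinate-wise median. A local outlier that has the highest score on probes of total weight $w$ is removed by time $1/(nw)$. Spikes much narrower than $1/n$ can therefore survive. Theorem 4(ii) shows that no invariant depth can always remove them, although an infimal depth may do better on particular data. We have not compared the methods numerically.

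The coverage statement in Theorem 3(iii) needs its assumption of positive variance. By Blumenthal's zero–one law, a new Brownian path leaves the band of any finite sample near $t=0$, whichever depth is used. The box nevertheless converges uniformly to a band of probability $\tau$.

Finally, Theorem 1(ii) and Theorem 2 use only continuity of the score. For curves in $\mathbb R^m$ one can take probes $(t,e)$ with $e$ a unit vector and scores $\langle e,x(t)\rangle$. Under (N), this gives unique nested regions of prescribed probability with convex slices, together with consistent sample depths, for the multivariate boxplots discussed by NME.
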